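\documentclass[12pt,a4paper]{amsart}
\usepackage{a4wide,amssymb,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cR}{\mathcal R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}

\begin{document}
\title[An exact OSV formula for polar states]{An exact OSV formula for polar D4-D2-D0 states on Calabi--Yau threefolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove an exact form of the factorization $Z_{\rm BH}\sim|Z_{\rm top}|^2$ of Ooguri, Strominger and Vafa for polar D4-D2-D0 invariants of an arbitrary compact Calabi--Yau threefold. For a divisor class $P=mH$ with $m$ large, the formula holds for all charges of polarity greater than $P^3/96$. This is asymptotically three quarters of the polar range, while the Denef--Moore formula is known in a fraction of order $1/m$. The invariants are given by a Lie bracket of the Donaldson--Thomas and Pandharipande--Thomas series, each corrected by an explicit ordered product over D4-branes of less than half the degree. The constant $1/96$ is optimal.
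\end{abstract}
\maketitle

\section{Introduction}

This paper is about the Donaldson--Thomas invariants of two-dimensional sheaves on a compact Calabi--Yau threefold $X$. We follow these sheaves, and all their decay products, along a line of tilt stability conditions. We determine the shape of every wall in a large part of this line, and sum the wall-crossing formulas in closed form. The outcome is an exact expression for most of the polar part of the D4-brane partition function.

The motivation is the conjecture of Ooguri, Strominger and Vafa \cite{OSV} that the partition function of D4-D2-D0 black holes is the squared modulus of the topological string partition function. In local geometries \cite{AOSV} the black hole side is a Vafa--Witten partition function \cite{VW}, and this led Bruzzo, Poghossian and Tanzini to count instantons on Hirzebruch surfaces \cite{BPT}. Here we consider the compact case. Fix an ample divisor $H$, and let $J(v)$ be the invariant counting semistable sheaves with Chern character $v=(0,P,\beta,n)$, where $P=mH$. The \emph{polarity} of $v$ is
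\[
\hat q(v)=n-\frac{(H\beta)^2}{2H^2P}\,.
\]
To leading order in $m$, the \emph{polar} charges are those with $0<\hat q\le P^3/24$. They are expected to determine all the others by S-duality.

Denef and Moore \cite{DM} explained the square in the conjecture by the decay of a polar state into a D6-brane and an anti-D6-brane. These are counted by the Donaldson--Thomas and Pandharipande--Thomas series, which are both equivalent to the topological string partition function \cite{MNOP,PT,Br,Pa}. The obstacle to an exact formula is what they called \emph{swing states}: the spectrum of D6-branes at the point of decay differs from the one at large volume. The factorization has therefore been proved only for
\[
\hat q>P^3/24-O(m^2),
\]
where swing states are absent. This is due to Toda \cite{To} in Picard rank one and to Feyzbakhsh \cite{Fe} in general. Both assumed the Bogomolov--Gieseker inequality conjectured in \cite{BMT}, versions of which have recently been established for all threefolds \cite{OAI,LLPZ,Re}.

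We sum all swing states. Theorem \ref{main} states that, on every Calabi--Yau threefold and for all large $m$,
\begin{equation}\label{intro}
J(v)=\text{coefficient of $e_v$ in }\ \frac{\frac12\ad\theta_0}{\sinh\big(\frac12\ad\theta_0\big)}\,\big[\cA^{(m/4)},\cB\,\big]
\qquad\text{whenever}\quad \hat q(v)>\frac{P^3}{96}\,.
\end{equation}
The bracket is that of the Kontsevich--Soibelman Lie algebra, and $\theta_0$ is the series of D4-branes with the same slope as $v$. The series $\cA$ and $\cB$ are the Donaldson--Thomas and Pandharipande--Thomas series acted on by ordered exponentials of D4-brane series, and the superscript is an explicit cutoff. Only D4-branes of total degree less than $m/2$ occur on the right. Thus the range of validity has length $P^3/32$ instead of $O(m^2)$, and within it there is no error term. The Appendix shows that \eqref{intro} fails at $\hat q=P^3/96$, where D6-branes of rank two begin to contribute.

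Our inputs are the inequality of \cite{OAI} and the wall-crossing formula of \cite{JS,KS}, as set up for tilt stability by Feyzbakhsh and Thomas \cite{FT0}. The strategy of crossing walls until the moduli space is empty is that of \cite{DM,To,Fe}, and the estimate in Lemma \ref{mass} is of a standard kind. Corrections to rank $-1$ invariants by halos of D4-branes were computed in Picard rank one in \cite{Fe,AFKPS,Dec}; Proposition \ref{D6} is a version for both ranks $\pm1$ and any Picard rank. What we add is the observation that, for $\hat q>P^3/96$, halos are the only corrections at every stage of the decay, together with the resulting formula and its optimality.

We do not prove the asymptotic OSV formula for non-polar charges. To deduce it one would also need the mock modularity of the D4-brane partition function \cite{AP}, which we neither prove nor use. The heuristic meaning of our range is as follows. In a Rademacher expansion, a polar term contributes to the entropy in proportion to $\sqrt{\hat q}$. So the polar terms left out by \eqref{intro} should contribute only about the square root of the black hole degeneracy.

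\section{Moduli of tilt semistable objects on Calabi--Yau threefolds}

Let $X$ be a smooth complex projective threefold with $K_X\simeq\cO_X$ and $H^1(\cO_X)=0$, and let $H$ be an ample divisor. A \emph{class} is the numerical Chern character of an object of $D^b(X)$. This section recalls the results that we need and introduces the generating series.

\subsection{Tilt stability}
Fix $t\in\Q$. For a class $u$ write $e^{-tH}u=(\ch_0^t,\ch_1^t,\ch_2^t,\ch_3^t)$, and set
\[
r=\ch_0^t,\qquad c=\frac{H^2\ch_1^t}{H^3},\qquad d=\frac{H\ch_2^t}{H^3},\qquad \Delta=c^2-2rd.
\]
The numbers $c$ and $d$ take values in discrete sets. Let $\Coh^t(X)$ be the tilt of $\Coh(X)$ at the slope $c/r=0$. For $a>0$ the tilt slope on this abelian category is
\[
\nu_a=\frac{d-a^2r/2}{c}\,,
\]
with $\nu_a=+\infty$ if $c=0$. An object $E$ is $\nu_a$-semistable if $\nu_a(F)\le\nu_a(E/F)$ for all its nonzero proper subobjects $F$. This is a closed condition on $a$. Semistable objects satisfy $\Delta\ge0$ \cite[Corollary 7.3.2]{BMT}.

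The next result is the uniform strong inequality of \cite[\S1.2]{OAI}; see also \cite{LLPZ,Re}.

\begin{thm}[\cite{OAI}]\label{BG}
There is a constant $a_*>0$, depending only on $(X,H)$, with the following property. For all real $t$ and all $a>a_*$, every $\nu_a$-semistable object $E\in\Coh^t(X)$ with $\nu_a(E)=0$ satisfies
\[
\ch_3^t(E)\le \frac{a^2}{6}\,H^3\,c(E).
\]
\end{thm}

From now on we only consider $a>a_*$.

\subsection{Invariants and wall-crossing}
For a class $u$ with $c(u)>0$, let $J_a(u)\in\Q$ be the Joyce--Song invariant counting $\nu_a$-semistable objects of class $u$. It vanishes if there are no such objects. We use three facts about these invariants. They are proved in \cite[\S4 and Appendix C]{FT0} and \cite{FT1}, and collected in \cite[\S2]{Fe}. Those papers assume the conjecture of \cite{BMT}; for the removal of this assumption see \cite{LLPZ,Re}.

\smallskip
(F1) \emph{Chambers.} The semistable objects of class $u$, and the number $J_a(u)$, change at only finitely many values of $a$. We write $J_a^+(u)$ and $J_a^-(u)$ for the limits from above and from below.

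\smallskip
(F2) \emph{Large volume.} Let $a\gg0$. If $r(u)=0$, the semistable objects of class $u$ are the slope semistable pure two-dimensional sheaves. We denote their invariant by $J(u)$. It does not depend on $t$, and in Picard rank one it equals the invariant for Gieseker stability. If $r(u)=1$, the semistable objects are ideal sheaves twisted by line bundles. If $r(u)=-1$, they are shifted duals of stable pairs, twisted by line bundles. Thus, for $a\gg0$,
\[
J_a\big(e^{D}(1,0,-\beta,-n)\big)=\tau I_{n,\beta},\qquad
J_a\big(-e^{D}(1,0,-\beta,n)\big)=\tau P_{n,\beta}.
\]
Here $\tau$ is the order of the torsion subgroup of $\Pic X$, while $I_{n,\beta}$ and $P_{n,\beta}$ are the Donaldson--Thomas and Pandharipande--Thomas invariants with numerical curve class $\beta$ and holomorphic Euler characteristic $n$.

\smallskip
(F3) \emph{Wall-crossing.} Consider the Lie algebra with basis $e_u$ and bracket
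\[
[e_u,e_{u'}]=(-1)^{\chi(u,u')+1}\chi(u,u')\,e_{u+u'},
\]
where $\chi$ is the Euler form. Fix $a$ and $u$. Let $\Gamma$ be the semigroup of classes of $\nu_a$-semistable objects of slope $\nu_a(u)$. A \emph{decomposition} of $u$ is an expression $u=u_1+\dots+u_p$ with $p\ge1$ and all $u_i\in\Gamma$. The set $\Gamma_u$ of classes occurring in decompositions of $u$ is finite.

Let $\cR_u$ be the enveloping algebra of $\bigoplus_{\gamma\in\Gamma}\Q e_\gamma$, modulo the ideal spanned by homogeneous elements of degree outside $\Gamma_u\cup\{0\}$. For $a'$ close to $a$, form the product
\begin{equation}\label{KS}
\prod_{s}\ \exp\Big(\sum_{\gamma\in\Gamma_u,\ \nu_{a'}(\gamma)=s}J_{a'}(\gamma)\,e_\gamma\Big)\in\cR_u,
\end{equation}
with $s$ decreasing from left to right. This product is the same for $a'>a$ and for $a'<a$. The usual Joyce--Song formula is obtained by solving this identity.

\smallskip
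We shall use without comment that a class $\gamma$ of slope $\nu_a(u)$ with $J_a^{\pm}(\gamma)\ne0$ belongs to $\Gamma$. This follows from (F1) and the closedness of semistability.

\subsection{The corrected D6-brane series}
If $Y$ is a formal sum of the $e_u$, we write $Y(u)$ for the coefficient of $e_u$. For $\sigma\in\Q$ let
\[
\theta_\sigma=\sum_{r(\alpha)=0,\ c(\alpha)>0,\ d(\alpha)=\sigma c(\alpha)}J(\alpha)\,e_\alpha
\]
be the series of D4-branes of slope $\sigma$. We call $c(\alpha)$ the \emph{degree} of $\alpha$. The large volume D6 and anti-D6 series are
\[
A=\tau\sum I_{n,\beta}\;e_{e^D(1,0,-\beta,-n)},\qquad
B=\tau\sum P_{n,\beta}\;e_{-e^D(1,0,-\beta,n)}.
\]
Both sums run over the triples $(D,\beta,n)$ for which the class in the subscript has $c>0$. For $\sigma\le0$ and $\sigma\ge0$ respectively, define
\begin{equation}\label{dress}
A_\sigma=\Big(\prod_{s<\sigma}e^{\ad\theta_s}\Big)A,\qquad
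B_\sigma=\Big(\prod_{s>\sigma}e^{-\ad\theta_s}\Big)B.
\end{equation}
In both products the factors with larger $|s|$ act first. Finally put
\begin{equation}\label{median}
\cA=e^{\frac12\ad\theta_0}A_0,\qquad \cB=e^{-\frac12\ad\theta_0}B_0 .
\end{equation}

\begin{lemma}\label{finite}
Each coefficient of the series \eqref{dress} and \eqref{median} is a finite sum. Every class occurring in these series satisfies $c>0$ and $\Delta\ge0$.
\end{lemma}

\begin{proof}
A contribution to a class $u$ of rank one comes from an expression $u=u_0+\alpha_1+\dots+\alpha_p$. Here $u_0=e^D(1,0,-\beta,-n)$ occurs in $A$, while $J(\alpha_i)\ne0$, $c(\alpha_i)>0$ and $d(\alpha_i)\le0$. Hence
\[
c(u)=c(u_0)+\sum c(\alpha_i)>0,\qquad
\Delta(u)\ge\Delta(u_0)+2\sum|d(\alpha_i)|.
\]
The Hodge index theorem gives $\Delta(u_0)\ge2H\beta/H^3\ge0$. This proves the second assertion. It also bounds $p$, $c(\alpha_i)$, $d(\alpha_i)$ and $H\beta$ in terms of $u$. So the effective classes $\ch_1(\alpha_i)$ and $\beta$, and therefore $D$, lie in finite sets.

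The number $n$ is bounded below for curves of bounded degree, so $\ch_3(u_0)$ is bounded above. Slope semistable two-dimensional sheaves of given degree and slope, with Euler characteristic bounded below, form a bounded family \cite[Theorem 4.4]{La}. In particular the $\ch_3(\alpha_i)$ are bounded above. As $\ch_3(u)$ is fixed, all these numbers are bounded below as well, and the same theorem leaves finitely many possibilities for the $\alpha_i$.

In rank $-1$ we have $\Delta=c^2+2d$ and $d(\alpha_i)\ge0$, and the argument is the same.
\end{proof}

\section{The D4-brane partition function}

We first bound the ranks that can occur on a wall. We then identify the series \eqref{dress} with the D6-brane invariants at finite volume, and use this to compute $J(v)$.

\subsection{Ranks of the decay products}

\begin{lemma}\label{mass}
Let $u$ be the class of a $\nu_a$-semistable object of finite slope $\sigma$, and put $R=\sqrt{a^2+\sigma^2}$. Then $c(u)-\sigma r(u)\ge R\,|r(u)|$. Consequently every decomposition $u=\sum u_i$ satisfies
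\[
R\sum|r(u_i)|\le c(u)-\sigma r(u).
\]
\end{lemma}

\begin{proof}
For any class of slope $\sigma$ we have $d=\sigma c+a^2r/2$, so that
\begin{equation}\label{delta}
\Delta=(c-\sigma r)^2-R^2r^2.
\end{equation}
Hence $|c-\sigma r|\ge R|r|$. Since $c>0$ and $|\sigma|<R$, we also have $c-\sigma r>-R|r|$. This proves the first inequality, and the second follows by adding.
\end{proof}

\begin{corol}\label{light}
Let $\alpha$ be a class of rank zero and slope $\sigma$, with $0<c(\alpha)<2\sqrt{a^2+\sigma^2}$. Then $J_a^+(\alpha)=J_a^-(\alpha)=J(\alpha)$.
\end{corol}

\begin{proof}
The hypothesis is preserved when $a$ increases. By Lemma \ref{mass}, every decomposition of $\alpha$ has $\sum|r(u_i)|<2$. So all classes in $\Gamma_\alpha$ have rank zero, and their slopes do not depend on $a$. The product \eqref{KS} has a single factor, whence $J_a^+(\alpha)=J_a^-(\alpha)$. Now apply (F1) and (F2).
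\end{proof}

\subsection{D6-branes at finite volume}

\begin{prop}\label{D6}
Let $u$ be a class with $c(u)>0$ and $\Delta(u)<8a^2$, and let $\sigma=\nu_a(u)$.
\begin{enumerate}
\item If $r(u)=1$ and $\sigma\le0$, then $J_a^+(u)=A_\sigma(u)$.
\item If $r(u)=-1$ and $\sigma\ge0$, then $J_a^+(u)=B_\sigma(u)$.
\end{enumerate}
\end{prop}

\begin{proof}
We prove (1) by induction on $c(u)$. When $a$ increases, the hypotheses are preserved and $\sigma$ decreases strictly to $-\infty$. By (F1) and Lemma \ref{finite}, both sides are right-continuous step functions of $a$ with finitely many jumps. By (F2) they agree for $a\gg0$. It remains to compare the jumps, that is, to prove
\begin{equation}\label{jump1}
J_a^-(u)-J_a^+(u)=\big((e^{\ad\theta_\sigma}-1)A_\sigma\big)(u).
\end{equation}

By \eqref{delta} we have $c(u)-\sigma=\sqrt{\Delta(u)+R^2}<3R$. So a decomposition of $u$ has $\sum|r(u_i)|<3$. This sum is odd, and hence equals $1$. Thus one summand $u'$ has rank one and the others have rank zero. Since $c(u')-\sigma\ge R$, the latter have degree less than $2R$, and Corollary \ref{light} applies to them.

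Let $\theta$ be the part of $\theta_\sigma$ with classes in $\Gamma_u$. Let $x_\pm=\sum J_a^\pm(u')e_{u'}$, summed over the classes of rank one in $\Gamma_u$. These classes have slope less than $\sigma$ for $a'>a$, and greater than $\sigma$ for $a'<a$. So (F3) reads
\[
e^{\theta}(1+x_+)=(1+x_-)e^{\theta},\qquad\text{that is,}\qquad x_-=e^{\ad\theta}x_+ .
\]
The left side of \eqref{jump1} is therefore the coefficient of $e_u$ in
\begin{equation}\label{halo}
\sum_{p\ge1}\frac1{p!}\sum_{u'+\alpha_1+\dots+\alpha_p=u}
J_a^+(u')\,J(\alpha_1)\cdots J(\alpha_p)\;\ad e_{\alpha_p}\cdots\ad e_{\alpha_1}(e_{u'}),
\end{equation}
where $u'\in\Gamma$ has rank one and the $\alpha_i\in\Gamma$ have rank zero.

The right side of \eqref{jump1} is given by the same expression with $A_\sigma(u')$ in place of $J_a^+(u')$. There the sum is over all $u'$ with $c(u')>0$ and all $\alpha_i$ of positive degree and slope $\sigma$. Such a class $u'$ has $\nu_a(u')=\sigma$, $c(u')<c(u)$ and $d(u')\ge d(u)$. Hence $\Delta(u')<\Delta(u)$, and $A_\sigma(u')=J_a^+(u')$ by induction. If this number is nonzero, then $u'\in\Gamma$, and so $c(\alpha_i)<2R$ as above. By Corollary \ref{light} we then have $J(\alpha_i)=J_a^+(\alpha_i)$, which vanishes unless $\alpha_i\in\Gamma$. The two sums thus have the same nonzero terms, and \eqref{jump1} follows.

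In case (2) the slope $\sigma$ increases to $+\infty$ with $a$, and \eqref{delta} gives $c(u)+\sigma<3R$. Let $y_\pm$ be the sums analogous to $x_\pm$ in rank $-1$. These classes have slope greater than $\sigma$ for $a'>a$, so (F3) reads $(1+y_+)e^\theta=e^\theta(1+y_-)$. This gives $y_-=e^{-\ad\theta}y_+$. Now $d(u')\le d(u)$ and $\Delta=c^2+2d$, so again $\Delta(u')<\Delta(u)$, and the induction proceeds as before.
\end{proof}

\subsection{Computing the polar invariants}
Let $v=(0,P,\beta,n)$ be a class whose degree $m=H^2P/H^3$ is at least $4a_*$. We do not need $P$ to be proportional to $H$. Take
\[
t=\frac{H\beta}{H^2P},\qquad\text{so that}\qquad c(v)=m,\quad d(v)=0,\quad \ch_3^t(v)=\hat q(v).
\]
Then $\nu_a(v)=0$ for every $a$. We compute the jump of $J_a(v)$ at a point $a>m/4$.

Call a class of rank zero in $\Gamma_v$ \emph{light} if its degree is less than $2a$, and \emph{heavy} otherwise. By Lemma \ref{mass}, a decomposition of $v$ has $\sum|r(u_i)|\le m/a<4$, and this sum is even. So there are two possibilities:
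\begin{itemize}
\item[(i)] all summands have rank zero, and at most one of them is heavy;
\item[(ii)] there is one summand of rank $1$ and one of rank $-1$, both with $a\le c<3a$, and all the others are light.
\end{itemize}

Let $\theta$ be the part of $\theta_0$ formed by the light classes. By Corollary \ref{light}, their invariants on both sides of $a$ are the coefficients of $\theta$. Let $h_\pm$, $x_\pm$ and $y_\pm$ be the sums $\sum J_a^\pm(\gamma)e_\gamma$ over the classes in $\Gamma_v$ which are heavy, of rank $1$ and of rank $-1$, respectively. Then (F3) reads
\[
(1+y_+)\,e^{\theta+h_+}\,(1+x_+)=(1+x_-)\,e^{\theta+h_-}\,(1+y_-).
\]
By (i) and (ii), a monomial with a heavy factor vanishes in $\cR_v$ unless all its other factors are light. The components of rank $1$ and $-1$ therefore give
\[
e^\theta x_+=x_-e^\theta,\qquad y_+e^\theta=e^\theta y_- .
\]
The component of rank zero then gives
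\[
e^{\theta+h_+}-e^{\theta+h_-}=x_-e^\theta y_--y_+e^\theta x_+=[x_-,y_+]\,e^\theta .
\]

Put $T=\ad\theta$. Since terms quadratic in $h_\pm$ vanish, we have
\[
e^{\theta+h_\pm}=e^\theta+\Big(\frac{e^T-1}{T}\,h_\pm\Big)e^\theta.
\]
As $T$ is a derivation, it follows that
\begin{equation}\label{jump0}
h_+-h_-=\frac{T}{e^T-1}\,[e^Tx_+,y_+]=\frac{T/2}{\sinh(T/2)}\,\big[e^{T/2}x_+,\,e^{-T/2}y_+\big].
\end{equation}
The coefficient of $e_v$ on the left is $J_a^+(v)-J_a^-(v)$; both vanish if $v$ is light or does not lie in $\Gamma$.

We claim that the coefficient of $e_v$ on the right of \eqref{jump0} is unchanged if we replace $\theta$ by $\theta_0$, $y_+$ by $B_0$, and $x_+$ by the part of $A_0$ with $2d=a^2$. Before and after the replacement, a nonzero term corresponds to an expression
\[
v=u+u'+\alpha_1+\dots+\alpha_p,\qquad r(u)=-r(u')=1,\qquad d(u)=-d(u')=a^2/2,
\]
where the $\alpha_i$ have rank zero, positive degree and slope zero. In both cases $u$ and $u'$ have $c>0$ and $\Delta=c^2-a^2\ge0$; after the replacement this is Lemma \ref{finite}. So $c(u)\ge a$ and $c(u')\ge a$. Since $m<4a$, we obtain
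\[
c(u),\,c(u')<3a,\qquad\Delta(u),\,\Delta(u')<8a^2,\qquad c(\alpha_i)<2a.
\]
These are exactly the hypotheses of Proposition \ref{D6} and Corollary \ref{light}. Hence
\[
J_a^+(u)=A_0(u),\qquad J_a^+(u')=B_0(u'),\qquad J_a^+(\alpha_i)=J(\alpha_i).
\]
In particular, every nonzero term comes from a decomposition of $v$, so there are finitely many. This proves the claim. It also shows that there are no terms for $a>m/2$.

For $\rho\ge m/4$, let $\cA^{(\rho)}$ be the part of $\cA$ formed by the classes with $2d>\rho^2$. Note that $\ad\theta_0$ preserves $d$. Adding the jumps at all $a>\rho$, we find that for every $v$ as above
\begin{equation}\label{all}
J(v)=J_\rho^+(v)+\left(\frac{\frac12\ad\theta_0}{\sinh\big(\frac12\ad\theta_0\big)}\big[\cA^{(\rho)},\cB\,\big]\right)(v).
\end{equation}
If $\hat q(v)>\rho^2mH^3/6$, Theorem \ref{BG} shows that there are no semistable objects of class $v$ for $a$ slightly larger than $\rho$. Then $J_\rho^+(v)=0$.

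Finally we bound the D4-branes which occur in \eqref{all}. Expand $\cA$ and $\cB$ by their definitions, and consider a term which starts from classes $u_0$ in $A$ and $u_0'$ in $B$. The corrections do not increase $d$ in rank $1$, and do not decrease it in rank $-1$. So $2d(u_0)>\rho^2$ and $2d(u_0')<-\rho^2$. As $\Delta\ge0$, both classes have $c>\rho$. The D4-branes in this term therefore have total degree less than $m-2\rho$. We have proved our main result.

\begin{thm}\label{main}
Let $(X,H)$ be a polarized Calabi--Yau threefold. Let $v=(0,P,\beta,n)$ be a class with $m=H^2P/H^3\ge4a_*$ and
\[
\hat q(v)>\frac{m^3H^3}{96}\,.
\]
Form the series $\theta_0$, $\cA$ and $\cB$ with $t=H\beta/H^2P$. Then, for every $\rho$ such that $m/4\le\rho<\sqrt{6\hat q(v)/mH^3}$,
\[
J(v)=\left(\frac{\frac12\ad\theta_0}{\sinh\big(\frac12\ad\theta_0\big)}\big[\cA^{(\rho)},\cB\,\big]\right)(v).
\]
The right side is a finite sum. Each of its terms contains one invariant $I_{n_1,\beta_1}$, one invariant $P_{n_2,\beta_2}$, and invariants $J(\alpha_i)$ of total degree less than $m-2\rho\le m/2$. \qed
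\end{thm}

The invariants $J(\alpha_i)$ on the right need not be polar. They are in turn determined by the $I_{n,\beta}$, by \cite{FT1,LLPZ}.

\subsection{Some particular cases}
Let $\delta$ be the smallest degree of a nonzero effective divisor. Suppose that $m\ge\max(4a_*,2\delta)$ and $\hat q(v)>m(m-\delta)^2H^3/24$. We may then take $\rho=(m-\delta)/2$, and no D4-brane occurs on the right. The theorem becomes
\[
J(v)=\tau^2\sum(-1)^{\chi+1}\chi\;I_{n_1,\beta_1}P_{n_2,\beta_2},\qquad
\chi=\frac{P^3}{6}+\frac{c_2(X)P}{12}-P(\beta_1+\beta_2)-n_1-n_2.
\]
The sum is over the expressions $v=u+u'$ with
\[
u=e^{D_1}(1,0,-\beta_1,-n_1),\qquad u'=-e^{D_2}(1,0,-\beta_2,n_2),
\]
such that $c(u)>0$, $c(u')>0$ and $2d(u)>\rho^2$. This is the Denef--Moore formula, essentially in the range treated in \cite{To,Fe}. More generally, if $\hat q(v)=(1-\eta)m^3H^3/24$ with $0\le\eta<3/4$, only D4-branes of total degree at most $m(1-\sqrt{1-\eta})$ are needed.

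If $X$ has Picard rank one, classes of rank zero and equal slope have vanishing Euler pairing. The operator in front of the bracket then acts as the identity, and
\[
J(v)=\sum_{u+u'=v}(-1)^{\chi(u,u')+1}\chi(u,u')\,\cA^{(\rho)}(u)\,\cB(u').
\]
Thus the Denef--Moore formula keeps its shape in the whole range, with corrected coefficients. If $z^\alpha$ denotes the operator $e_u\mapsto e_{u+\alpha}$, each factor in \eqref{dress} is an ordinary exponential:
\[
e^{\pm\ad\theta_\sigma}e_u=\exp\Big(\pm\sum_{\alpha\text{ of slope }\sigma}(-1)^{\chi(\alpha,u)+1}\chi(\alpha,u)\,J(\alpha)\,z^\alpha\Big)e_u .
\]

The role of the corrections can be seen on a quintic. Let $C=S_1\cap S_b$ be a complete intersection of surfaces of degrees $1$ and $b$, with $2\le b\le m-2$. Let $S\in|mH|$ be a smooth surface containing $C$, and let $v=\ch\cO_S(-C)$. If $C'$ is residual to $C$ in $S\cap S_1$, then $\cO_S(-C)\simeq\cO_S(C')(-1)$. So the same sheaf arises from a D6-brane carrying $C$ and from an anti-D6-brane carrying $C'$, and the uncorrected series with $\rho=m/4$ would count it twice.

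Put $N=h^0(\cO_{S_1}(b))$. The curves $C$ form a $\PP^{N-1}$-bundle over $\PP^4$, which contributes $(-1)^{N-1}5N$ to $A(\ch I_C)$. The class $\alpha=\ch\cO_{S_1}(-b)$ has negative slope exactly when $b>m/2$. The hyperplane sections contribute $5$ to $J(\alpha)$, and
\[
5\,[e_\alpha,e_{\ch\cO_X(-1)}]=(-1)^N5N\,e_{\ch I_C}.
\]
So for $b>m/2$ this correction cancels the contribution of the curves $C$. For $b=m/2$ it cancels one half of it, which illustrates the factors $\frac12$ in \eqref{median}.

Lastly, suppose that $X$ contains a Hirzebruch surface $S$ with $K_S\cdot H<0$. For a slope stable sheaf $E$ on $S$ one has $\Hom(E,E\otimes K_S)=0$. Hence $\Ext^2_S(E,E)=0$ and $\Ext^1_X(E,E)=\Ext^1_S(E,E)$. When there are no strictly semistable sheaves, the moduli space on $S$ is therefore smooth, and is open and closed in the moduli space on $X$. Its signed Euler characteristic is then a summand of a coefficient of some $\theta_\sigma$. In this way instanton counting on Hirzebruch surfaces enters the corrections to the OSV formula of the compact threefold.

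\appendix
\section{Comparison with the Kronecker quiver}

We show that the inequality in Theorem \ref{main} cannot be weakened. Assume that $X$ is simply connected and $\Pic X=\Z H$. Let $j>a_*$ be an integer with $N=h^0(\cO_X(2j))>0$, and take
\[
v=2\big(e^{jH}-e^{-jH}\big).
\]
Then $m=4j$, $t=0$ and $\hat q(v)=m^3H^3/96$.

\begin{prop}
One has $J_j^+(v)=-N(2N^2-4N+1)/4\ne0$. Hence, by \eqref{all}, formula \eqref{intro} is false for $v$.
\end{prop}

\begin{proof}
Call a $\nu_j$-semistable object of slope zero \emph{extremal} if equality holds for it in Theorem \ref{BG}. Equality holds for the class $v$. So all semistable objects with class in $\Gamma_v$ are extremal, and so are their stable factors.

Let $E$ be stable and extremal. Stability is an open condition on $(t,a)$ \cite[Appendix B]{BMS}. If $r(E)=0$, decreasing $a$ would contradict Theorem \ref{BG}, so $r(E)\ne0$. Now vary $t$, and put $a^2=2d/r$ so that the slope remains zero. The function $\ch_3^t/H^3-a^2c/6$ has a local maximum at $t=0$, and its derivative is $\Delta/3r$. Hence $\Delta(E)=0$, and $\ch E=re^{\pm jH}$, where the sign is that of $r$.

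By \cite[Corollary 3.11]{BMS}, either $E$ is a slope semistable sheaf, or $\cH^{-1}(E)$ is slope semistable and $\cH^0(E)$ has finite length. By \cite[Theorem 2]{Si}, the reflexive hull of the semistable sheaf in question is, up to the twist by $\cO_X(\pm j)$, an extension of stable bundles with vanishing Chern classes. Such bundles are flat. Since $X$ is simply connected and $H^1(\cO_X)=0$, the hull is $\cO_X(\pm j)^{\oplus|r|}$.

In the first case, comparing $\ch_3$ shows that $E$ equals its hull. In the second case $\cH^{-1}(E)$ is reflexive, because $E$ has no subobjects of infinite slope, and comparing $\ch_3$ gives $\cH^0(E)=0$. So $E$ is $L=\cO_X(j)$ or $L'=\cO_X(-j)[1]$. Both objects are stable for all $a$ \cite[Proposition 7.4.1]{BMT}.

Among the groups $\Ext^1$ between $L$ and $L'$, only $\Ext^1(L',L)$ is nonzero, and it has dimension $N$. Thus every extremal object is an extension
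\[
0\to L^{\oplus p}\to E\to L'^{\,\oplus q}\to0,
\]
given by a representation of the Kronecker quiver with $N$ arrows. For $a<j$ we have $\nu_a(L)>0>\nu_a(L')$. So only $L^{\oplus p}$ and $L'^{\,\oplus q}$ are semistable just below the wall. Their invariants are $1/p^2$ and $1/q^2$ \cite[Example 6.1]{JS}.

Write $e_{pq}$ for the generator of class $p\ch L+q\ch L'$. The Euler pairing of the classes $(p,q)$ and $(p',q')$ is $N(pq'-qp')$. Put $x=e_{10}+\frac14e_{20}$ and $y=e_{01}+\frac14e_{02}$. The generators with $p,q\ge1$ commute in $\cR_v$, so (F3) reads
\[
e^xe^y=e^y\exp\Big(\sum_{p,q\ge1}J_j^+(p,q)\,e_{pq}\Big)e^x .
\]
We have $e^xe^ye^{-x}=e^{y+z}$, where $z=[x,y]+\frac12[x,[x,y]]$. In $\cR_v$ the sum in the exponent is therefore
\[
\log\big(e^{-y}e^{y+z}\big)=z-\tfrac12[y,z].
\]
The coefficient of $e_{22}$ in $z$ is $-N/4+N^2/2$, and that of $e_{21}$ is $(N^2-N)/2$. Since $[e_{01},e_{21}]=2Ne_{22}$, we obtain
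\[
J_j^+(v)=-\frac N4+\frac{N^2}2-\frac{N(N^2-N)}2=-\frac{N(2N^2-4N+1)}4\,.\qedhere
\]
\end{proof}

\end{document}
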